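\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trd}{\operatorname{trdeg}}
\newcommand{\depth}{\operatorname{depth}}

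\title{Differential Embedding Problems in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the function field of a complex curve, every differential embedding problem is known to have a proper solution. We study integrable linear systems over complex function fields of arbitrary dimension, allowing irregular singularities and arbitrary differential Galois groups. We prove that all embedding problems over a given Picard-Vessiot extension are properly solvable if and only if the extension comes from a curve, and that a single explicit split problem detects this. Over every function field of dimension at least two, we also show that split embedding problems encode arbitrary Diophantine equations. Their solvability is therefore undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the absolute differential Galois group of a complex function field in any number of variables. We answer two questions about it:
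\begin{itemize}
\item Over which Picard-Vessiot extensions can every embedding problem be solved?
\item Is there a procedure that tells whether a given embedding problem can be solved?
\end{itemize}

In one variable the answers are known. Tretkoff and Tretkoff realized every linear algebraic group over $\C(x)$ (\cite{TT}). Bachmayr, Harbater, Hartmann, and Wibmer used patching of differential torsors to solve every differential embedding problem over the function field of a complex curve (\cite{BHHW}). Embedding problems then led to a proof of Matzat's conjecture that the absolute differential Galois group of $k(x)$ is free, for $k$ algebraically closed of characteristic zero. This was obtained first for large enough $k$ (\cite{BHHWfree}, \cite{BHHWrat}), and then in general by Feng and Wibmer (\cite{FW}). Bell and Wibmer have recently solved regular singular embedding problems with prescribed singularities (\cite{BW}).

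Now let $F$ be the function field of a complex variety of dimension $n\ge1$, equipped with all its $\C$-linear derivations. Picard-Vessiot theory over $F$ is the Galois theory of integrable systems of linear partial differential equations (\cite{Kolchin}, \cite[Appendix~D]{vdPS}). The inverse problem does not distinguish between dimensions, because equations can be pulled back from a curve. Embedding problems do. For $n\ge2$, non-split problems can be obstructed by classes in second cohomology. Split problems have no such obstruction, and experience suggests that they should be solvable. For finite groups this is predicted over every Hilbertian field by the conjecture of D\`ebes and Deschamps (\cite{DD}). For ordinary differential equations it holds over $k(x)$ for many fields $k$ that are far from algebraically closed (\cite{BHHP}).

Our first theorem (Theorem~\ref{thm:curve}) shows that this expectation fails for integrable systems, and determines exactly the extensions over which it holds. We say that a Picard-Vessiot extension of $F$ \emph{comes from a curve} if it belongs to a system that is pulled back from a subfield of transcendence degree one.

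\begin{thmA}
For a Picard-Vessiot extension $E$ of a complex function field $F$, the following are equivalent.
\begin{enumerate}
\item Every differential embedding problem over $E/F$ has a proper solution.
\item Every split differential embedding problem over $E/F$ with unipotent kernel has a proper solution.
\item $E/F$ comes from a curve.
\end{enumerate}
\end{thmA}

In (b) it suffices to test one explicit problem, which depends only on a faithful representation of the Galois group and on the irregularity of $F$. The implication from (c) to (a) follows from \cite{BHHW}; the new part is the converse. In particular, the theorem of \cite{BHHW} characterizes function fields of curves, even if only split problems are considered.

For an extension that does not come from a curve, one would next like a criterion for the solvability of an individual problem. Our second theorem (Theorem~\ref{thm:universal} and Corollary~\ref{cor:undecidable}) rules out an effective criterion.

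\begin{thmB}
Let $F$ be a complex function field of transcendence degree at least two.
\begin{enumerate}
\item For every affine variety $Z$ over $F$, there is a split differential embedding problem over $F$, whose groups are unipotent of class at most two, that has a proper solution if and only if $Z(F)\ne\varnothing$.
\item There is a Picard-Vessiot extension $E/F$ with group $\Ga^5$ such that no algorithm decides which split embedding problems over $E/F$, given by unipotent groups of class at most two defined over $\Q$, have a proper solution.
\end{enumerate}
\end{thmB}

The obstructions in both theorems use kernels of positive dimension. We do not settle the D\`ebes-Deschamps conjecture, which concerns finite kernels, for $\C(x,y)$.

The proof of Theorem~A starts with the classical argument of Castelnuovo and de Franchis, which produces a fibration over a curve from vanishing cup products (see \cite{Catanese} and \cite{Arapura} for cohomological versions). The difficulty is that the fibration and the singular locus of a solution are not known when the embedding problem is posed. We overcome this by bounding the Loewy length of a Gauss-Manin connection of infinite rank in terms of the rank of its coefficients alone (Proposition~\ref{prop:depth}). This bound rests on Mochizuki's semisimplicity theorem (\cite{Mochizuki}).

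Theorem~B is related to birational anabelian geometry. A function field of dimension at least two is determined by its Milnor $K$-groups in degrees one and two (\cite{BT}, \cite{CP}). It is also determined by the mixed Hodge structure on its first cohomology together with the pairs of classes with vanishing cup product (\cite{Topaz}). Those results concern isomorphisms of infinite-dimensional objects, whereas an embedding problem imposes only finitely many quadratic equations on finitely many classes. We show that finitely many of Arnold's relations (\cite{Arnold}) already force closed forms to be logarithmic derivatives of functions. Addition and multiplication can then be encoded in the spirit of von Staudt and Mn\"ev (\cite{Mnev}). To make the solutions proper, we split each unknown into generic summands, as in additive secret sharing. Part (b) follows from the negative solution of Hilbert's tenth problem over $F$, due to Kim and Roush (\cite{KR}) and Eisentr\"ager (\cite{Eis}).

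\medskip

Section~\ref{sec:setup} sets up embedding problems for integrable systems, describes them for unipotent groups of class two, and discusses descent to curves. Section~\ref{sec:curve} proves the bound on Loewy length and Theorem~A. Section~\ref{sec:dioph}, which is independent of Section~\ref{sec:curve}, proves Theorem~B. The appendix contains the facts on logarithmic forms and $\cD$-modules that we use.

\section{Integrable systems and embedding problems}\label{sec:setup}

In this section we fix notation and translate the embedding problems that we need into de Rham cohomology. Throughout, $F$ is a \emph{complex function field}, i.e., a finitely generated extension of $\C$ of positive transcendence degree. We write $\Omega^\bullet_F$ for its de Rham complex over $\C$ and $H^i(F)$ for the cohomology of that complex. The \emph{irregularity} of $F$ is $q=\dim H^1(X,\cO_X)$, where $X$ is any smooth projective model. All algebraic groups are linear and defined over $\C$.

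\subsection{The absolute differential Galois group}

A \emph{differential module} over $F$ is a finite-dimensional $F$-vector space $M$ with an integrable connection $\nabla\colon M\to\Omega^1_F\otimes M$. These modules form a neutral Tannakian category over $\C$. We fix a fiber functor and denote the fundamental group by $\Pi_F$. A Picard-Vessiot extension $E/F$ with differential Galois group $H$ corresponds to an epimorphism $\rho\colon\Pi_F\to H$.

\begin{Def}
A \emph{differential embedding problem over $E/F$} is an epimorphism $G\to H$ of algebraic groups. It is \emph{split} if this epimorphism has a homomorphic section. A \emph{proper solution} is an epimorphism $\Pi_F\to G$ that lifts $\rho$.
\end{Def}

By the Galois correspondence, a proper solution amounts to a Picard-Vessiot extension containing $E$, with group $G$, such that restriction to $E$ is the given map $G\to H$. We use the following result for curves.

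\begin{thm}[{\cite[Theorem~3.7]{BHHW}}]\label{thm:BHHW}
If $\trd(F/\C)=1$, then every differential embedding problem over $F$ has a proper solution.
\end{thm}

Let $H^i(F,M)$ be the cohomology of $\Omega_F^\bullet\otimes M$. An extension of the trivial module by $M$ is given by a closed $M$-valued one-form, up to exact forms. So if $M$ corresponds to the representation $V$ of $\Pi_F$, then
\begin{equation}\label{eq:ext}
H^1(\Pi_F,V)=\operatorname{Ext}^1(F,M)=H^1(F,M),
\end{equation}
functorially in $M$.

\subsection{Unipotent groups of class two}

Let $G$ be unipotent with Lie algebra $\mathfrak g$. A homomorphism $\Pi_F\to G$ gives a $G$-torsor over $F$ with an integrable connection, and the underlying torsor is trivial. Hence the homomorphism is described by a form $A\in\Omega^1_F\otimes\mathfrak g$ satisfying
\[
dA+\tfrac12[A,A]=0.
\]
A representation $V$ of $G$ then gives the module $F\otimes V$ with connection $d+A$. Conversely, every such form defines a homomorphism up to conjugation. In particular, for a finite-dimensional vector space $U$, homomorphisms from $\Pi_F$ to the vector group $U^*$ correspond to linear maps $U\to H^1(F)$.

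For a subspace $R\subseteq\Lambda^2U$, give $U^*\oplus R^*$ the Lie bracket for which $R^*$ is central and $[\varphi,\psi]=(\varphi\wedge\psi)|_R$ for $\varphi,\psi\in U^*$. Let $G(U,R)$ be the corresponding unipotent group. Its abelianization is $U^*$, because $\Lambda^2U^*\to R^*$ is surjective.

\begin{lem}\label{lem:class2}
The homomorphism $\Pi_F\to U^*$ given by a linear map $\xi\colon U\to H^1(F)$ lifts to an epimorphism $\Pi_F\to G(U,R)$ if and only if $\xi$ is injective and the induced cup product map $\Lambda^2U\to H^2(F)$ vanishes on $R$.
\end{lem}

\begin{proof}
A one-form with values in $U^*\oplus R^*$ is a pair of linear maps $A_1\colon U\to\Omega^1_F$ and $A_2\colon R\to\Omega^1_F$. It is integrable exactly when $dA_1=0$ and
\[
dA_2\Bigl(\sum u_i\wedge u_i'\Bigr)=-\sum A_1(u_i)\wedge A_1(u_i')\qquad\text{for all }\sum u_i\wedge u_i'\in R.
\]
So a lift exists if and only if the cup product map vanishes on $R$. A homomorphism to a unipotent group is surjective if and only if it is surjective on the abelianization. This means that no nonzero $u\in U=\Hom(U^*,\Ga)$ satisfies $\xi(u)=0$.
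\end{proof}

\subsection{Descent to curves}\label{subsec:descent}

By a \emph{curve subfield} of $F$ we mean a subfield $k\supseteq\C$ of transcendence degree one that is algebraically closed in $F$. Fix such a $k$, choose $t\in k\smallsetminus\C$, and put $\partial=d/dt$. For a differential module $M$ over $F$, let
\[
\cH^i(M)=H^i(\Omega^\bullet_{F/k}\otimes M).
\]
This $k$-vector space is usually infinite-dimensional for $i>0$. The Gauss-Manin connection makes it a module over the ring $k[\partial]$ of differential operators. That connection is the connecting map of
\[
0\to dt\wedge\Omega^{\bullet-1}_{F/k}\otimes M\to\Omega^\bullet_F\otimes M\to\Omega^\bullet_{F/k}\otimes M\to0.
\]
Thus there is an exact sequence
\begin{equation}\label{eq:leray}
0\to H^1(k,\cH^0(M))\to H^1(F,M)\to\cH^1(M)^{\partial=0}.
\end{equation}

\begin{lem}\label{lem:descent}
Let $k$ be a curve subfield of $F$.
\begin{enumerate}
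\item The natural morphism of differential modules $F\otimes_k\cH^0(M)\to M$ is injective.
\item Extension of scalars induces an epimorphism $\Pi_F\to\Pi_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $F$ that are killed by all $k$-derivations are those of $k$. Suppose that some $k$-linearly independent elements of $\cH^0(M)$ satisfy an $F$-linear relation. Take a shortest one, with a coefficient equal to $1$. Applying $k$-derivations shows that all its coefficients lie in $k$, a contradiction. This proves (a).

For a module $M_0$ over $k$ we have $\cH^0(F\otimes_kM_0)=M_0$, so extension of scalars is fully faithful. A submodule of $F\otimes_kM_0$ is stable under all $k$-derivations. Its reduced echelon basis with respect to a basis of $M_0$ is therefore killed by them, and so the submodule is defined over $k$. Now (b) follows from \cite[Proposition~2.21]{DM}.
\end{proof}

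\begin{Def}
A Picard-Vessiot extension $E/F$ \emph{comes from a curve} if it is the Picard-Vessiot extension of $F\otimes_kM_0$, for a curve subfield $k$ and a differential module $M_0$ over $k$.
\end{Def}

Equivalently, $\rho$ factors through $\Pi_F\to\Pi_k$. This agrees with the definition in the introduction, since a subfield may be replaced by its algebraic closure in $F$.

\section{Extensions over which all embedding problems are solvable}\label{sec:curve}

In this section we prove Theorem~A. We first show that $\cH^1(M)$ cannot contain long chains of non-split extensions, whatever the curve subfield is. We then construct an embedding problem whose solutions produce such a chain unless $M$ descends to a curve.

\subsection{A uniform bound for Gauss-Manin connections}

The \emph{depth} (or Loewy length) of a $k[\partial]$-module is the least length of a finite filtration with semisimple quotients, and is $\infty$ if there is no such filtration. The quotients may be infinite sums of simple modules. Depth does not increase on passing to submodules or quotients, and it is subadditive in extensions. A direct sum of modules of depth at most $r$ has depth at most $r$.

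\begin{prop}\label{prop:depth}
Let $M$ be a differential module of dimension $r$ over $F$. Then for every curve subfield $k$ of $F$ we have $\depth\cH^1(M)\le2r$.
\end{prop}

\begin{proof}
The functor $\cH^1$ is exact in the middle. Using a composition series, it therefore suffices to prove that $\depth\cH^1(M)\le r+1$ when $M$ is simple. We may assume $F\ne k$.

Choose a morphism $f\colon X\to B$ between smooth projective models of $F$ and $k$. We use the functors $h^i$ of Subsection~\ref{subsec:Dmod}, which give de Rham cohomology on the generic fiber. The constant Zariski sheaf $\mathcal M$ on $X$ with value $M$ is a quasi-coherent $\cD_X$-module. The terms of its de Rham complex are flasque, so $h^1(\mathcal M)=\cH^1(M)$.

The module $M$ extends to a simple integrable connection on a dense open subset of $X$. Its minimal extension is a simple holonomic submodule $\mathcal J\subseteq\mathcal M$ (\cite[Theorem~3.4.2]{HTT}), and $\cQ=\mathcal M/\mathcal J$ is a torsion $\cO_X$-module. In the exact sequence
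\[
h^1(\mathcal J)\to\cH^1(M)\to h^1(\cQ),
\]
the first term is semisimple by Lemma~\ref{lem:Dmod}(a). It remains to show that $\depth h^1(\cQ)\le r$.

\smallskip
\textit{First step:} We reduce to the generic points of divisors.

For a point $\zeta\in X$ of codimension one, regard the stalk $\cQ_\zeta$ as a sheaf supported on the closure of $\zeta$. A local section of $\cQ$ is nonzero at only finitely many such points. So there is a natural map $\cQ\to\bigoplus_\zeta\cQ_\zeta$. Its kernel and cokernel vanish at all points of codimension at most one, and hence are killed by $h^0$ and $h^1$, by Lemma~\ref{lem:Dmod}(b). Therefore $h^1(\cQ)$ embeds in $\bigoplus_\zeta h^1(\cQ_\zeta)$. Only divisors that dominate $B$ contribute.

\smallskip
\textit{Second step:} We show that $\depth h^1(\cQ_\zeta)\le r$ for each of these divisors.

As a module over the discrete valuation ring $\cO_{X,\zeta}$, the stalk $\cQ_\zeta$ is a quotient of $F^r$. Every finitely generated submodule of $F^r$ is free of rank at most $r$, so every finitely generated submodule of $\cQ_\zeta$ is generated by $r$ elements. The subspace annihilated by the maximal ideal thus has dimension at most $r$ over the residue field $F_\zeta$.

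Let $k'$ be the algebraic closure of $k$ in $F_\zeta$, a finite extension of $k$. By Lemma~\ref{lem:Dmod}(c), and Lemma~\ref{lem:descent}(a) applied to $F_\zeta/k'$, the space $h^1(\cQ_\zeta)$ is a differential module of dimension at most $r$ over $k'$. So it has a composition series of length at most $r$ over $k'[\partial]$. A simple differential module over $k'$ is semisimple over $k[\partial]$, since in characteristic zero induction from a subgroup of finite index preserves semisimplicity. This proves the bound.
\end{proof}

\subsection{The test problem}

Let $H$ be an algebraic group and let $V$ be a faithful representation of $H$ of dimension $r\ge1$. Put
\[
U=\C^{q+2},\qquad\Phi=G(U,\Lambda^2U),\qquad S=\operatorname{Sym}(U^*)/\mathfrak m^{2r+1},
\]
where $\mathfrak m$ is the ideal generated by $U^*$. Thus $\Phi$ is the free unipotent group of class two on $q+2$ generators. Let it act on $S$ through its abelianization, with $\tau\in U^*$ acting as multiplication by $\exp(\tau)$.

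\begin{Def}
The \emph{test problem} for $V$ is the projection
\[
(V\otimes S)\rtimes(\Phi\times H)\longrightarrow H.
\]
It is split, and its kernel $(V\otimes S)\rtimes\Phi$ is unipotent.
\end{Def}

\begin{thm}\label{thm:curve}
Let $E/F$ be a Picard-Vessiot extension with differential Galois group $H$, and let $V\ne0$ be a faithful representation of $H$. The following are equivalent.
\begin{enumerate}
\item Every differential embedding problem over $E/F$ has a proper solution.
\item Every split differential embedding problem over $E/F$ with unipotent kernel has a proper solution.
\item The test problem for $V$ has a proper solution.
\item $E/F$ comes from a curve.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). If (d) holds, then $\rho$ factors through an epimorphism $\Pi_k\to H$. Any embedding problem has a proper solution $\Pi_k\to G$ by Theorem~\ref{thm:BHHW}. Its composition with $\Pi_F\to\Pi_k$ is surjective by Lemma~\ref{lem:descent}(b). So (d) implies (a).

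Now let $\sigma$ be a proper solution of the test problem, and let $M$ be the differential module corresponding to $V$. We show that $M$ descends to a curve subfield, which proves (d).

\smallskip
\textit{First step:} We find the curve.

By Lemma~\ref{lem:class2}, the $\Phi$-component of $\sigma$ gives an injection $\xi\colon U\to H^1(F)$ such that all cup products on $\xi(U)$ vanish. Since $\dim U=q+2$, Lemma~\ref{lem:hodge} shows that $\xi(U)$ contains the classes of two $\C$-linearly independent logarithmic forms $\alpha,\alpha'$, and that $\alpha\wedge\alpha'=0$. Write $\alpha'=t\alpha$ with $t\in F\smallsetminus\C$. Both forms are closed, so $dt\wedge\alpha=0$. Thus $\alpha=a\,dt$ for some $a\in F$ with $da\wedge dt=0$. Let $k$ be the algebraic closure of $\C(t)$ in $F$. Then $a\in k$. Moreover $\alpha$ is not exact over $k$, since it is not exact over $F$.

\smallskip
\textit{Second step:} We extract two cohomology classes from $\sigma$.

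Choose a basis of $U$ whose first vector maps to $[\alpha]$, and let $\tau=\tau_1,\tau_2,\dots,\tau_{q+2}$ be the dual basis. The quotient
\[
S'=S/(\tau_2,\dots,\tau_{q+2})=\C[\tau]/(\tau^{2r+1})
\]
is a representation of $\Pi_F$ through $\sigma$. It corresponds to the module $F\otimes_kL$, where $L=k[\tau]/(\tau^{2r+1})$ has the connection $d+\tau\alpha$.

The $(V\otimes S)$-component of $\sigma$ is a cocycle. Projecting it to $V\otimes S'$ and then setting $\tau=0$, we obtain from \eqref{eq:ext} a class $\tilde\eta\in H^1(F,M\otimes_kL)$ and its image $\eta\in H^1(F,M)$. The class $\eta$ does not come from $H^1(F,M')$ for any proper submodule $M'\subsetneq M$. Otherwise the homomorphism $\Pi_F\to V\rtimes H$ induced by $\sigma$ would be conjugate to one with image in $V'\rtimes H$, for a proper subrepresentation $V'$. This is impossible because $\sigma$ is surjective.

\smallskip
\textit{Third step:} We show that the image $\bar\eta$ of $\eta$ in $\cH^1(M)$ is zero.

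By \eqref{eq:leray}, the class $\tilde\eta$ gives a horizontal element of $\cH^1(M\otimes_kL)=\cH^1(M)\otimes_kL$ that reduces to $\bar\eta$ modulo $\tau$. Equivalently, it gives a morphism of $k[\partial]$-modules
\[
\lambda\colon L^*\to\cH^1(M)
\]
that maps the submodule $(L/\tau L)^*$ onto $k\bar\eta$. Since $\alpha$ is not exact, the differential Galois group of $L$ is $\Ga$, acting through a single Jordan block. So the submodules of $L^*$ form a chain of length $2r+1$, whose smallest nonzero member is $(L/\tau L)^*$. In particular $\depth L^*=2r+1$. If $\bar\eta$ were nonzero, then $\lambda$ would be injective, contrary to Proposition~\ref{prop:depth}.

\smallskip
It now follows from \eqref{eq:leray} that $\eta$ comes from $H^1(k,\cH^0(M))$. Hence it comes from the submodule $F\otimes_k\cH^0(M)$ of $M$. By the second step, this submodule is all of $M$.
\end{proof}

\begin{cor}
All split differential embedding problems over a complex function field $F$ have proper solutions if and only if $\trd(F/\C)=1$.
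\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:BHHW}. If $x,y\in F$ are algebraically independent, then $\dlog x\wedge\dlog y$ is a nonzero logarithmic form, so its class in $H^2(F)$ is nonzero. Since $H^2(k)=0$ for a curve subfield $k$, the extension $F(\log x,\log y)$ does not come from a curve. Now apply Theorem~\ref{thm:curve}.
\end{proof}

\begin{ex}
Unsolvable split problems also occur over finite extensions. Let $F=\C(x,y)$ and $E=F(\sqrt x,\sqrt y)$. If $E/F$ came from a curve subfield $k$, the square classes of $x$ and $y$ would come from $k$. The quaternion algebra $(x,y)$ would then split by Tsen's theorem, which it does not. Taking $r=2$ and $q=0$, we obtain a split problem with cokernel $(\Z/2)^2$ and unipotent kernel of dimension $33$ that has no proper solution.
\end{ex}

\section{Embedding problems and Diophantine equations}\label{sec:dioph}

In this section we prove Theorem~B. By Lemma~\ref{lem:class2}, an embedding problem of class two asks for linearly independent cohomology classes that satisfy given quadratic equations. We first show that such equations can describe elements of $F$ and their sums and products. We then rewrite a Diophantine system so that linear independence can be achieved for any of its solutions.

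Throughout this section $\trd(F/\C)\ge2$, and $P\subset F$ is a finite set containing $0$, $1$, and two algebraically independent elements. Let $U_0\subset\Omega^1_F$ be the $\C$-span of the forms $\dlog(p-p')$ for distinct $p,p'\in P$. These forms are logarithmic, so $U_0$ embeds in $H^1(F)$.

\subsection{Recognizing logarithmic derivatives}

For one-forms, or for elements of any vector space, write
\[
\langle\alpha,\beta,\gamma\rangle=\alpha\wedge\beta+\beta\wedge\gamma+\gamma\wedge\alpha=(\alpha-\gamma)\wedge(\beta-\gamma).
\]
For distinct $u,v,w\in F$, the functions $(u-v)/(v-w)$ and $(u-w)/(v-w)$ differ by $1$. This gives Arnold's relation
\begin{equation}\label{eq:arnold}
\langle\dlog(u-v),\dlog(u-w),\dlog(v-w)\rangle=0\quad\text{in }\Omega^2_F.
\end{equation}
The next two lemmas are converses to it.

\begin{lem}\label{lem:difference}
Let $u\ne v$ be elements of $F$. Let $P'\subset F$ contain $0$ and $1$, and suppose that $P'\cup\{u,v\}$ contains two algebraically independent elements. If $\omega\in\Omega^1_F$ satisfies
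\[
\langle\omega,\dlog(u-p),\dlog(v-p)\rangle=0\quad\text{for all }p\in P'\smallsetminus\{u,v\},
\]
then $\omega=\dlog(u-v)$.
\end{lem}

\begin{proof}
Suppose that $\delta=\omega-\dlog(u-v)$ is nonzero. Then $K=\{g\in F\mid dg\wedge\delta=0\}$ is a subfield of transcendence degree at most one over $\C$. Consider the M\"obius transformation $\mu(T)=(u-T)/(v-T)$. Subtracting \eqref{eq:arnold} from the hypothesis gives $\delta\wedge\dlog\mu(p)=0$ for $p\in P'\smallsetminus\{u,v\}$. Hence $\mu$ maps $P'\cup\{u,v,\infty\}$ into $\mathbb P^1(K)$. As this set contains $0$, $1$ and $\infty$, we get $\mu\in\operatorname{PGL}_2(K)$. So $P'\cup\{u,v\}\subseteq K$, a contradiction.
\end{proof}

\begin{lem}\label{lem:function}
Let $\omega_p$, for $p\in P$, be closed one-forms over $F$ such that $\omega_0$ and $\omega_1$ are $\C$-linearly independent modulo $U_0$. Suppose that
\[
\langle\omega_p,\omega_{p'},\dlog(p-p')\rangle=0\quad\text{for all distinct }p,p'\in P.
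\]
Then there is an element $u\in F\smallsetminus P$ with $\omega_p=\dlog(u-p)$ for all $p\in P$.
\end{lem}

\begin{proof}
The relation for $0$ and $1$ says that $\omega_0\wedge\omega_1=0$. So $\omega_1=h\omega_0$ with $h\in F\smallsetminus\C$, and $dh\wedge\omega_0=0$ because both forms are closed. Put
\[
u=\frac h{h-1},\qquad\theta=u\omega_0=(u-1)\omega_1.
\]
Then $du\wedge\omega_0=0$. So $\theta$ is closed, and $\theta=g\,du$ for some $g\in F^\times$.

Choose $p\in P$ with $du\wedge dp\ne0$. The relation for $p$ and $0$ says that $\omega_p$ lies on the affine $F$-line through $\theta/u$ and $dp/p$. Thus $\omega_p=a\theta+b\,dp$ with $ua+pb=1$. The relation for $p$ and $1$ similarly gives $(u-1)a+(p-1)b=1$. Hence $a=-b=1/(u-p)$, and
\[
0=d\omega_p=d\Bigl(\frac{\theta-dp}{u-p}\Bigr)=\frac{(1-g)\,du\wedge dp}{(u-p)^2}.
\]
So $g=1$. This proves the desired formula for $\omega_0$, $\omega_1$ and $\omega_p$. Also $u\notin P$, because $\dlog u=\omega_0\notin U_0$. For any other $p'\in P$, apply Lemma~\ref{lem:difference} with $v=p'$ and $P'=\{0,1,p\}$.
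\end{proof}

\subsection{The circuit of a Diophantine system}\label{subsec:circuit}

Consider a finite system of polynomial equations with coefficients in the subring of $F$ generated by $P$. By adding unknowns, we can effectively replace it by a system $\Sigma$ in unknowns $w_1,\dots,w_n$ that is solvable in $F$ exactly when the original one is, and that has the following form. Each equation sets a nonempty signed sum of terms equal to zero, and each term is an unknown $w_i$, a product $w_iw_j$ with $i<j$, or an element of $P\smallsetminus\{0\}$. Terms may be repeated.

We attach to $\Sigma$ a finite set of symbols called \emph{wires}, some of which are designated as \emph{parameters}. We also attach equations between wires, called \emph{gates}.

\begin{itemize}
\item For each $i$ there are three wires $a_i,b_i,c_i$, called the \emph{shares} of $w_i$. The wires $a_i$ and $b_i$ are parameters.
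\item For each $i<j$, each share $z'$ of $w_i$, and each share $z''$ of $w_j$, there is a new wire $z$ with a \emph{product gate} $z=z'z''$.
\item For each $p\in P\smallsetminus\{0\}$ there are wires $e_p,e_p'$ with a \emph{constant gate} $e_p+e_p'=p$. The wire $e_p$ is a parameter.
\item In each equation of $\Sigma$, replace $w_i$ by the sum of its shares, $w_iw_j$ by the sum of the nine corresponding product wires, and $p$ by $e_p+e_p'$. The equation becomes $\sum_{\nu=1}^{\ell}\varepsilon_\nu z_\nu=0$, with signs $\varepsilon_\nu$ and wires $z_\nu$. For this equation introduce new parameters $m_1,\dots,m_\ell,s_0$ and new wires $s_1,\dots,s_{3\ell-1}$, and put $s_{3\ell}=s_0$. Require the differences $s_1-s_0,\dots,s_{3\ell}-s_{3\ell-1}$ to be, in this order,
\begin{equation}\label{eq:cycle}
\varepsilon_1z_1,\ m_1,\ \varepsilon_2z_2,\ m_2,\ \dots,\ \varepsilon_\ell z_\ell,\ m_\ell,\ -m_1,\ -m_2,\ \dots,\ -m_\ell.
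\end{equation}
Each of these $3\ell$ requirements can be written as a \emph{sum gate} $z=z'+z''$ between three distinct wires.
\end{itemize}

If values in $F$ are assigned to the wires so that all gates hold, then $w_i=a_i+b_i+c_i$ solves $\Sigma$. This follows by adding the differences \eqref{eq:cycle}.

Conversely, let $w\in F^n$ solve $\Sigma$, and let $F[\cT]$ be the polynomial ring in the set $\cT$ of parameters. Setting $c_i=w_i-a_i-b_i$, there is a unique way to view the remaining wires as elements of $F[\cT]$ so that all gates hold identically.

Let $W$ be the $\C$-vector space generated by symbols $[z,p]$, for wires $z$ and $p\in P$, subject to the relations
\begin{align}
[z,0]&=[z',0]+[z'',0]&&\text{for each product gate }z=z'z'',\label{eq:L1}\\
[e_p',p']&=[e_p,p-p']&&\text{whenever }p\ne0\text{ and }p,\ p',\ p-p'\in P.\label{eq:L2}
\end{align}
We call a symbol \emph{basic} if it does not occur on the left side of these relations. The basic symbols form a basis of $W$. It follows that $[z,0]$ and $[z,1]$ are linearly independent for every wire $z$, and that $[z,0]\ne[z',0]$ for distinct wires $z,z'$.

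The space $W$ does not depend on a solution of $\Sigma$. The shares and the parameters $m_\nu$ were introduced to make the following lemma hold for every solution.

\begin{lem}\label{lem:irreducible}
Let $w\in F^n$ solve $\Sigma$. As $[z,p]$ runs over the basic symbols, the polynomials $z-p\in F[\cT]$ are irreducible and pairwise non-proportional. The $F$-points are Zariski dense in the zero locus of each of them.
\end{lem}

\begin{proof}
For the wires $a_i,b_i,c_i,m_\nu,e_p,e_p'$, these polynomials have degree one. Different wires in this list have non-proportional linear parts, except for $e_p$ and $e_p'$. The polynomial $e_p'-p'=-(e_p-(p-p'))$ is proportional to some $e_p-p''$ with $p''\in P$ only if $[e_p',p']$ is not basic.

For a product wire we get $z'z''-p$ with $p\ne0$. Here $z'$ and $z''$ are part of a system of affine coordinates. So the polynomial is irreducible and has a dense set of zeros over $F$. Its quadratic part determines the wire, even up to a scalar factor.

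Finally, consider the wires $s_0,\dots,s_{3\ell-1}$ of one equation. Each is $s_0$ plus a polynomial in the other parameters, and no other wire involves $s_0$. So $s_j-p$ is irreducible and its zero locus is a graph. It remains to check that $s_j-s_i\notin F$ for $i<j$. If $(i,j)=(2\nu-2,2\nu-1)$ with $1\le\nu\le\ell$, this difference is $\varepsilon_\nu z_\nu\notin F$. In every other case, \eqref{eq:cycle} shows that it involves one of $m_1,\dots,m_\ell$.
\end{proof}

\begin{lem}\label{lem:specialize}
Let $g_1,\dots,g_m$ be pairwise non-proportional irreducible polynomials in $N$ variables over $F$, and suppose that the $F$-points are dense in the zero locus of each. Then there is a point $\mathbf t\in F^N$ such that all $g_i(\mathbf t)$ are nonzero and the forms $\dlog g_i(\mathbf t)$ are $\C$-linearly independent modulo $U_0$.
\end{lem}

\begin{proof}
Choose $\mathbf t_i\in F^N$ with $g_i(\mathbf t_i)=0$ and $g_j(\mathbf t_i)\ne0$ for $j\ne i$. On a smooth projective model of $F$, choose distinct prime divisors with valuations $v_1,\dots,v_m$ such that the elements $g_j(\mathbf t_i)$ for $j\ne i$, and the differences of distinct elements of $P$, are $v_i$-units. By weak approximation, there is a Zariski dense set of points $\mathbf t$ that are as close as we like to $\mathbf t_i$ at $v_i$, for all $i$. So we can arrange that
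\[
0<v_i(g_i(\mathbf t))<\infty,\qquad v_i(g_j(\mathbf t))=0\quad(j\ne i).
\]
The assertion follows by taking residues along the chosen divisors.
\end{proof}

\subsection{The embedding problem of a Diophantine system}

Let $R_W\subseteq\Lambda^2(U_0\oplus W)$ be spanned by the following elements, where $p$ and $p'$ run over $P$:
\begin{align}
&\langle[z,p],[z,p'],\dlog(p-p')\rangle&&\text{for each wire $z$ and }p\ne p',\label{eq:Q1}\\
&\langle[z'',0],[z,p],[z',p]\rangle,\quad\langle[z',0],[z,p],[z'',p]\rangle&&\text{for each sum gate }z=z'+z'',\label{eq:Q2}\\
&\langle[z',0]+[z'',1],[z,p],[z',p]\rangle&&\text{for each product gate }z=z'z''.\label{eq:Q3}
\end{align}
To allow for cohomology classes that are not logarithmic, we take $q+1$ copies $W_1,\dots,W_{q+1}$ of $W$. Put
\[
U=U_0\oplus W_1\oplus\dots\oplus W_{q+1},\qquad R=R_{W_1}+\dots+R_{W_{q+1}}\subseteq\Lambda^2U.
\]
The inclusion $U_0\to H^1(F)$ defines an epimorphism $\Pi_F\to U_0^*$. The corresponding Picard-Vessiot extension $E_P$ is generated over $F$ by the logarithms of the elements $p-p'$. We consider the differential embedding problem
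\begin{equation}\label{eq:problem}
G(U,R)\longrightarrow U^*\longrightarrow U_0^*
\end{equation}
over $E_P/F$. Each of the elements \eqref{eq:Q1}--\eqref{eq:Q3} has at least two entries in $W$, so $R$ maps to zero under the projection $\Lambda^2U\to\Lambda^2U_0$. The annihilator of $\bigoplus_jW_j$ in $U^*$ is therefore an abelian subalgebra of $U^*\oplus R^*$. It maps isomorphically to $U_0^*$, so \eqref{eq:problem} is split.

\begin{thm}\label{thm:universal}
The split differential embedding problem \eqref{eq:problem} has a proper solution if and only if $\Sigma$ has a solution in $F$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:class2}, a proper solution exists if and only if the inclusion $U_0\to H^1(F)$ extends to an injective linear map $\xi\colon U\to H^1(F)$ whose cup product map vanishes on $R$.

Suppose first that $\Sigma$ has a solution. View the wires as polynomials, using $q+1$ disjoint sets of parameters, one for each $W_j$. By Lemma~\ref{lem:irreducible}, we may apply Lemma~\ref{lem:specialize} to the polynomials of all the basic symbols in all the copies. With the resulting point $\mathbf t$, send each symbol $[z,p]$ to $\dlog(z(\mathbf t)-p)$. This respects \eqref{eq:L1} and \eqref{eq:L2}. Together with the identity on $U_0$, it gives an injection of $U$ into the space of logarithmic forms, and hence into $H^1(F)$. The elements \eqref{eq:Q1}--\eqref{eq:Q3} map to zero by \eqref{eq:arnold}; for \eqref{eq:Q3} we use $z-z'=z'(z''-1)$. So there is a proper solution.

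Conversely, suppose that $\xi$ is given.

\smallskip
\textit{First step:} We assign an element of $F$ to each wire.

Composing $\xi$ with the map of Lemma~\ref{lem:hodge}(b), we obtain a linear map $\omega$ from $U$ to the closed one-forms. It is the identity on $U_0$, its kernel has dimension at most $q$, and the induced map $\Lambda^2U\to\Omega^2_F$ vanishes on $R$.

The map $\omega$ is injective on $U_0\oplus W_j$ for some $j$. Indeed, a nonzero element of its kernel in $U_0\oplus W_j$ has a nonzero $W_j$-component. If there were one for each $j$, these $q+1$ elements would be linearly independent. Fix an index $j$ for which $\omega$ is injective on $U_0\oplus W_j$, and identify $W_j$ with $W$.

By \eqref{eq:Q1} and Lemma~\ref{lem:function}, for each wire $z$ there is an element $u_z\in F\smallsetminus P$ with
\[
\omega([z,p])=\dlog(u_z-p)\quad\text{for all }p\in P.
\]
By injectivity, $u_z/u_{z'}\notin\C$ for distinct wires $z,z'$, and $u_z/p\notin\C$ for $p\in P\smallsetminus\{0\}$.

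\smallskip
\textit{Second step:} We show that the elements $u_z$ satisfy all gates.

Below, $\kappa$ and $\kappa'$ denote nonzero complex numbers. For a sum gate $z=z'+z''$, the relations \eqref{eq:Q2} and Lemma~\ref{lem:difference} give
\[
u_z-u_{z'}=\kappa u_{z''},\qquad u_z-u_{z''}=\kappa'u_{z'}.
\]
Thus $(1-\kappa')u_{z'}=(1-\kappa)u_{z''}$. Since $u_{z'}/u_{z''}\notin\C$, we get $\kappa=1$.

For a product gate $z=z'z''$, the relations \eqref{eq:L1} and \eqref{eq:Q3} together with Lemma~\ref{lem:difference} give
\[
u_z=\kappa u_{z'}u_{z''},\qquad u_z-u_{z'}=\kappa'u_{z'}(u_{z''}-1).
\]
Thus $\kappa u_{z''}-1=\kappa'(u_{z''}-1)$. Since $u_{z''}\notin\C$, we get $\kappa=\kappa'=1$.

For a constant gate $e+e'=p$, the relations \eqref{eq:L2} with $p'=0$ and $p'=p$ give
\[
u_{e'}=\kappa(u_e-p),\qquad u_{e'}-p=\kappa'u_e.
\]
Thus $(\kappa-\kappa')u_e=(\kappa+1)p$. Since $u_e/p\notin\C$, we get $\kappa=\kappa'=-1$.

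So all gates hold, and $w_i=u_{a_i}+u_{b_i}+u_{c_i}$ is a solution of $\Sigma$.
\end{proof}

Taking $P$ to contain the coefficients of equations for $Z$, we obtain Theorem~B(a). For part (b) we use the following theorem of Eisentr\"ager (\cite{Eis}). If $\trd(F/\C)\ge2$, then there are algebraically independent $x,y\in F$ such that no algorithm decides whether a finite system of polynomial equations with coefficients in $\Z[x,y]$ has a solution in $F$.

\begin{cor}\label{cor:undecidable}
With $x$ and $y$ as above, let
\[
E=F\bigl(\log x,\ \log(x-1),\ \log y,\ \log(y-1),\ \log(x-y)\bigr).
\]
This is a Picard-Vessiot extension with group $\Ga^5$. No algorithm decides, given a split epimorphism $G\to\Ga^5$ defined over $\Q$ with $G$ unipotent of class at most two, whether the resulting embedding problem over $E/F$ has a proper solution.
\end{cor}

\begin{proof}
Take $P=\{0,1,x,y\}$. The differentials of the five logarithms form a basis of $U_0$, so $E=E_P$ has group $\Ga^5$. With respect to this basis and the basic symbols, the generators of $R$ have integer coordinates that can be computed from $\Sigma$. Hence the Lie algebra of $G(U,R)$, the map \eqref{eq:problem}, and its section are defined over $\Q$ and can be computed from $\Sigma$. By Theorem~\ref{thm:universal}, an algorithm as in the statement would contradict Eisentr\"ager's theorem.
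\end{proof}

\begin{ex}
For $F=\C(x,y)$ one may take $x$ and $y$ to be the coordinates, by \cite{KR}. Over $F(\log x,\log(x-1))$ every differential embedding problem has a proper solution, by Theorem~\ref{thm:curve}. After the other three logarithms are adjoined, solvability becomes undecidable.
\end{ex}

\appendix
\section{Logarithmic forms and $\cD$-modules}

Here we state the results from Hodge theory and the theory of $\cD$-modules that are used above, and derive the consequences that we need.

\subsection{Logarithmic forms}

Let $X$ be a smooth projective model of $F$, let $D$ be a divisor with simple normal crossings, and put $X^\circ=X\smallsetminus D$. By Deligne (\cite[3.2]{Deligne}), the global sections of $\Omega^i_X(\log D)$ are closed and map isomorphically onto the step $\operatorname{Fil}^iH^i(X^\circ,\C)$ of the Hodge filtration. Moreover $H^1(X^\circ,\C)/\operatorname{Fil}^1=H^1(X,\cO_X)$ has dimension $q$.

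A form over $F$ is \emph{logarithmic} if it is such a section for some pair $(X,D)$. The forms $\dlog g$, for $g\in F^\times$, are examples. Logarithmic forms remain logarithmic on higher models, and $H^i(F)$ is the direct limit of the spaces $H^i(X^\circ,\C)$. So the logarithmic forms make up a subalgebra of $\Omega_F^\bullet$ that embeds in $H^\bullet(F)$.

\begin{lem}\label{lem:hodge}
Let $C\subset H^1(F)$ be a finite-dimensional subspace.
\begin{enumerate}
\item The classes of logarithmic forms in $C$ form a subspace of codimension at most $q$.
\item There is a linear map $\pi$ from $C$ to the logarithmic one-forms with the following properties. Its kernel has dimension at most $q$. It sends the class of a logarithmic form to that form. If $c_i,c_i'\in C$ satisfy $\sum c_i\cup c_i'=0$ in $H^2(F)$, then $\sum\pi(c_i)\wedge\pi(c_i')=0$ in $\Omega^2_F$.
\end{enumerate}
\end{lem}

\begin{proof}
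Choose $(X,D)$ and a linear lift of $C$ to $H^1(X^\circ,\C)$ such that the logarithmic forms with class in $C$ are sections of $\Omega^1_X(\log D)$ and represent the lifts of their classes. After shrinking $X^\circ$, the kernel of $\Lambda^2C\to H^2(F)$ maps to zero in $H^2(X^\circ,\C)$. Part (a) is now clear.

A mixed Hodge structure has a canonical bigrading $\bigoplus I^{a,b}$ with $\operatorname{Fil}^i=\bigoplus_{a\ge i}I^{a,b}$. This bigrading is compatible with morphisms and tensor products, and hence with cup products (\cite[Section~3.1]{PS}). On $H^1(X^\circ,\C)$ the index $a$ is $0$ or $1$. Let $\pi$ be the projection onto the part with $a=1$, identified with $H^0(X,\Omega^1_X(\log D))$. The first two properties are immediate. The component of $\sum c_i\cup c_i'$ with $a=2$ is the class of the logarithmic form $\sum\pi(c_i)\wedge\pi(c_i')$, which gives the third.
\end{proof}

\subsection{Direct images}\label{subsec:Dmod}

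Let $f\colon X\to B$ be a surjective morphism from a smooth projective complex variety to a smooth projective curve with function field $k$. Let $Y$ be the generic fiber, of dimension $d$. For a quasi-coherent $\cD_X$-module $\cN$, put
\[
h^i(\cN)=\mathbb H^i(Y,\Omega^\bullet_{Y/k}\otimes\cN).
\]
With its Gauss-Manin connection, this is the generic stalk of the cohomology module of degree $i-d$ of the direct image $f_+\cN$. The functors $h^i$ commute with filtered colimits, and they take short exact sequences to long exact sequences of $k[\partial]$-modules.

We use two theorems. The first is due to Mochizuki (\cite[Chapter~19]{Mochizuki}): under a projective morphism of smooth complex algebraic varieties, the cohomology modules of the direct image of a semisimple holonomic $\cD$-module are semisimple. No regularity is assumed. The second is Kashiwara's equivalence (\cite[Theorem~1.6.1]{HTT}): a quasi-coherent $\cD$-module supported on a smooth closed subvariety is the direct image of a $\cD$-module on that subvariety. Up to a twist by a line bundle, the latter consists of the sections annihilated by the ideal of the subvariety. The de Rham cohomology of the two modules agrees, after a shift in degree by the codimension.

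\begin{lem}\label{lem:Dmod}
With notation as above, the following hold.
\begin{enumerate}
\item If $\cN$ is simple and holonomic, then $h^i(\cN)$ is a semisimple $k[\partial]$-module.
\item If the stalks of $\cN$ vanish at all points of codimension at most one, then $h^0(\cN)=h^1(\cN)=0$.
\item Let $\zeta$ be the generic point of a prime divisor that dominates $B$, with residue field $F_\zeta$. Let $Q$ be a $\cD_{X,\zeta}$-module that is torsion over $\cO_{X,\zeta}$, viewed as a sheaf supported on that divisor. Suppose that the subspace of $Q$ annihilated by the maximal ideal has finite dimension $m$ over $F_\zeta$. Then there is a differential module $N$ of dimension $m$ over $F_\zeta$ such that
\[
h^1(Q)\cong\ker\bigl(N\to\Omega^1_{F_\zeta/k}\otimes N\bigr)
\]
as $k[\partial]$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Mochizuki's theorem by passing to the generic stalk. Part (c) is Kashiwara's equivalence, localized at $\zeta$.

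For (b) we work with $\cD_{Y/k}$-modules. By passing to a filtered union, we may assume that $\cN$ is supported on a closed subset $Z\subset Y$ of codimension at least two. We use induction on $\dim Z$, the empty case being trivial. Choose a closed subset $Z'\subset Z$ of smaller dimension such that $Z\smallsetminus Z'$ is smooth and equidimensional. Let $j$ be the inclusion of $Y\smallsetminus Z'$ in $Y$, and consider the triangle
\[
R\Gamma_{Z'}\cN\to\cN\to Rj_*j^*\cN\to R\Gamma_{Z'}\cN[1].
\]
The cohomology sheaves of the first term lie in non-negative degrees and are supported on $Z'$. By induction, that term has no de Rham cohomology in degrees at most one. The same holds for the third term by Kashiwara's equivalence on $Y\smallsetminus Z'$. Hence it holds for $\cN$.
\end{proof}

\begin{thebibliography}{BHHW21b}

\bibitem[Ara97]{Arapura} D.~Arapura, \emph{Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

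\bibitem[Arn69]{Arnold} V.~I.~Arnold, \emph{The cohomology ring of the colored braid group}, Mat. Zametki \textbf{5} (1969), 227--231.

\bibitem[BHHP21]{BHHP} A.~Bachmayr, D.~Harbater, J.~Hartmann, F.~Pop, \emph{Large fields in differential Galois theory}, J. Inst. Math. Jussieu \textbf{20} (2021), 1931--1946.

\bibitem[BHHW18]{BHHW} A.~Bachmayr, D.~Harbater, J.~Hartmann, M.~Wibmer, \emph{Differential embedding problems over complex function fields}, Doc. Math. \textbf{23} (2018), 241--291; arXiv:1610.09336.

\bibitem[BHHW21a]{BHHWfree} A.~Bachmayr, D.~Harbater, J.~Hartmann, M.~Wibmer, \emph{Free differential Galois groups}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1904.07806.

\bibitem[BHHW21b]{BHHWrat} A.~Bachmayr, D.~Harbater, J.~Hartmann, M.~Wibmer, \emph{The differential Galois group of the rational function field}, Adv. Math. \textbf{381} (2021); arXiv:2004.05906.

\bibitem[BW26]{BW} J.~Bell, M.~Wibmer, \emph{A Gasch\"utz Lemma for linear algebraic groups with applications to the Riemann-Hilbert correspondence}, arXiv:2610.38919.

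\bibitem[BT09]{BT} F.~Bogomolov, Y.~Tschinkel, \emph{Milnor $K_2$ and field homomorphisms}, Surveys in Differential Geometry XIII, International Press, 2009, 223--244.

\bibitem[CP18]{CP} A.~Cadoret, A.~Pirutka, \emph{Reconstructing function fields from Milnor K-theory}, arXiv:1808.04944.

\bibitem[Cat91]{Catanese} F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[DD97]{DD} P.~D\`ebes, B.~Deschamps, \emph{The regular inverse Galois problem over large fields}, Geometric Galois Actions 2, London Math. Soc. Lecture Note Ser. \textbf{243} (1997), 119--138.

\bibitem[Del71]{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DM82]{DM} P.~Deligne, J.~S.~Milne, \emph{Tannakian categories}, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

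\bibitem[Eis04]{Eis} K.~Eisentr\"ager, \emph{Hilbert's tenth problem for function fields of varieties over $\C$}, Int. Math. Res. Not. (2004), no.~59, 3191--3205; arXiv:math/0609540.

\bibitem[FW22]{FW} R.~Feng, M.~Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, Mem. Amer. Math. Soc.; arXiv:2209.01581.

\bibitem[HTT08]{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem[KR92]{KR} K.~H.~Kim, F.~W.~Roush, \emph{Diophantine undecidability of $\C(t_1,t_2)$}, J. Algebra \textbf{150} (1992), 35--44.

\bibitem[Kol73]{Kolchin} E.~R.~Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[Mn\"e88]{Mnev} N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

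\bibitem[Moc11]{Mochizuki} T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque \textbf{340} (2011); arXiv:0803.1344.

\bibitem[PS08]{PS} C.~Peters, J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[vdPS03]{vdPS} M.~van der Put, M.~F.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[Top17]{Topaz} A.~Topaz, \emph{A Torelli theorem for higher-dimensional function fields}, arXiv:1705.01084.

\bibitem[TT79]{TT} C.~Tretkoff, M.~Tretkoff, \emph{Solution of the inverse problem of differential Galois theory in the classical case}, Amer. J. Math. \textbf{101} (1979), 1327--1332.

\end{thebibliography}

\end{document}
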